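\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zt}{\Z/2\Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\roots}{\boldsymbol{\mu}_m}

\title{K\"ahler GKM manifolds without anti-symplectic involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

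\begin{abstract}
Let $M$ be a compact symplectic manifold with a Hamiltonian torus action
whose fixed points are isolated. If these points lie on the real locus of
a compatible anti-symplectic involution, then the mod $2$ cohomology ring
of the real locus is that of $M$, with degrees halved. We show that no
such involution need exist, even when $M$ is a smooth projective variety
and the action is GKM. The obstruction depends only on the homotopy type
of $M$. More precisely, we attach a projective GKM manifold $M_\zeta$ to
each $m$th root of unity $\zeta$. These manifolds have the same moment
graph and the same integral cohomology ring, but the homotopy type of
$M_\zeta$ determines $\zeta^{\pm1}$, and $M_\zeta$ has a real locus only
for $\zeta=\pm1$. A projective variety with this homotopy type can be
defined over a field if and only if the field contains $\zeta$. We also
obtain, for every prime $p$, a projective manifold with torsion-free
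cohomology which is not formal over $\F_p$.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Duistermaat discovered in \cite{duis} that a torus action controls the
mod $2$ Betti numbers of the fixed set of an anti-symplectic involution.
Let $M$ be a compact connected symplectic manifold with a Hamiltonian
action of a torus $G$, and let $\sigma$ be an anti-symplectic involution
such that
\begin{equation}\label{eq:compatible}
\sigma(g\cdot p)=g^{-1}\cdot\sigma(p).
\end{equation}
The fixed set $X$ of $\sigma$ is called the \emph{real locus}. When $M^G$
is finite and contained in $X$, Duistermaat's theorem gives
\begin{equation}\label{eq:halving}
H^{*}(X;\Zt)\cong H^{2*}(M;\Zt).
\end{equation}
Biss, Guillemin and Holm \cite{BGH} proved an equivariant version of this
result. Under a condition on the weights, they also showed that the two
sides of (\ref{eq:halving}) are isomorphic as rings; see also Schmid
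\cite{schmid}. Hausmann, Holm and Puppe \cite{HHP} later removed the
condition on the weights.

The best understood case is that of a \emph{GKM action}, for which $M^G$
is finite and the weights at each fixed point are pairwise linearly
independent. The orbits of dimension at most one then form a finite union
of $2$-spheres. These spheres, labelled by their weights, are the edges of
the \emph{moment graph}. By the theorem of Goresky, Kottwitz and
MacPherson \cite{GKM}, the graph determines the rational equivariant
cohomology of $M$.

All of the results on real loci just quoted take $\sigma$ as given. In the
standard examples it comes for free, because toric varieties and flag
varieties are defined over $\Z$. This paper addresses the question of
whether it always exists: \emph{does every compact Hamiltonian
$G$-manifold with isolated fixed points have a real locus?}

Without a torus action the answer is known to be negative. A K3 surface
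with a generic symplectic class has no anti-symplectic involution, as
Mikhalkin observed (see \cite{kim}). Kharlamov and Kulikov \cite{KK} found
rigid surfaces, with large fundamental group, that have no real structure.
Neither mechanism is available to us. A Hamiltonian $G$-manifold with
isolated fixed points is simply connected, and its cohomology is
torsion-free and lies in even degrees. Multiplication by $(-1)^j$ on
$H^{2j}$ is a ring automorphism which acts on the symplectic class and the
Chern classes just as $\sigma$ would. If $M$ is K\"ahler, then formality
\cite{DGMS} realizes this automorphism on the rational homotopy type. Our
first theorem says that the answer is nevertheless negative, in a strong
sense.

\begin{THM}\label{th:none}
There is a smooth complex projective variety $M$, with a Hamiltonian GKM
action of a torus, that has the following property. If $(M',\omega')$ is
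any closed symplectic manifold homotopy equivalent to $M$, then no
diffeomorphism $\sigma$ of $M'$ satisfies $\sigma^*\omega'=-\omega'$. In
particular, $M$ has no anti-symplectic involution for any symplectic form.
\end{THM}

The proof rests on a secondary cohomology operation $\mu$, defined in
Section~\ref{se:obstruction}. Complex conjugation forces $2\mu=0$. We
construct a variety on which $\mu$ has any prescribed finite order.

The second theorem shows that the existence of a real locus cannot be
decided from the moment graph or from the cohomology ring.

\begin{THM}\label{th:family}
For every $m\geq2$ there are smooth projective rational varieties
$M_\zeta$, indexed by the $m$th roots of unity, with Hamiltonian GKM
actions of one and the same torus, such that the following hold.
\begin{enumerate}
\item The $M_\zeta$ all have the same moment graph, the same integral
cohomology ring and the same Chern classes.
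\item $M_\zeta$ and $M_{\zeta'}$ are homotopy equivalent if and only if
$\zeta'=\zeta^{\pm1}$.
\item If $\zeta=\pm1$, then $M_\zeta$ has an invariant K\"ahler form and
an anti-symplectic involution satisfying $(\ref{eq:compatible})$. If
$\zeta\neq\pm1$, then $M_\zeta$ has the property stated in
Theorem~\ref{th:none}.
\end{enumerate}
\end{THM}

Goertsches, Konstantis and Zoller \cite{GKZ} have found GKM manifolds,
including Hamiltonian ones, with the same graph and different homotopy
types. The manifolds in Theorem~\ref{th:family} are projective, and those
for which $\zeta$ has a given order are Galois conjugate to one another.
The first conjugate varieties with different homotopy types are due to
Serre \cite{serre}, and are distinguished by their fundamental groups. The
examples of Charles \cite{charles}, and the simply connected examples of
Schreieder \cite{schreieder}, are distinguished by their cohomology rings.
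Neither invariant separates the $M_\zeta$.

Complex conjugation is only one automorphism of $\C$. The third theorem
deals with all of them.

\begin{THM}\label{th:field}
Let $\Bbbk$ be a subfield of $\C$. There is a smooth projective variety
over $\Bbbk$ whose space of complex points is homotopy equivalent to
$M_\zeta$ if and only if $\zeta\in\Bbbk$.
\end{THM}

The last theorem explains why the rational argument above does not extend
to the integers. Recall that a differential graded algebra is
\emph{formal} if it is joined to its cohomology by a chain of
quasi-isomorphisms.

\begin{THM}\label{th:formal}
Let $\zeta$ be a primitive $m$th root of unity, and let $p$ be a prime
dividing $m$. Then the cochain algebra $C^*(M_\zeta;\F_p)$ is not formal,
although $H^*(M_\zeta;\Z)$ is torsion-free and is generated in degree two.
\end{THM}

Ekedahl \cite{ekedahl} gave projective varieties with non-zero Massey
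products mod $p$, and Cirici and Horel \cite{CH} proved partial formality
theorems under arithmetic hypotheses. The point of
Theorem~\ref{th:formal} is that formality mod $p$ can fail for a simply
connected K\"ahler manifold with no torsion and no odd cohomology.

We close this introduction with a description of the construction.
Suppose that an equivariant line bundle is trivial on each sphere in some
cycle of the moment graph. The trivializations need not match up around
the cycle, and the discrepancy is a number in $\C^\times$, the holonomy of
the cycle. Usually this number is a continuous modulus, and can be
deformed to $1$. However, if the cycle bounds a union of toric strata on
which the bundle is trivial, then the holonomy is forced to equal $1$. We
arrange for the strata to form a complex with fundamental group $\Z/m\Z$.
The holonomy of the generator is then a root of unity $\zeta$, which
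cannot be deformed and which complex conjugation inverts. Blowing up the
strata makes $\zeta$ visible in the homotopy type.

The use of toric vector bundles to encode linear algebra goes back to
Klyachko \cite{klyachko} and Payne \cite{payne}. Torsion invariants that
distinguish a configuration from its conjugate appear in Rybnikov's work
on line arrangements \cite{rybnikov}. Invariants of holonomy type in the
homotopy theory of simply connected varieties appear in Carlson, Clemens
and Morgan \cite{CCM}. Our examples have very large dimension, and we do
not determine the least dimension in which Theorem~\ref{th:none} holds.

\section{An obstruction}\label{se:obstruction}

In this section we define the operation $\mu$. Spaces have the homotopy
type of CW complexes, and cohomology has integer coefficients unless we
say otherwise.

Let $Y$ be a space with no cohomology in odd degrees. Let
$a=(a_0,a_1,a_2)$ be a triple of classes in $H^2(Y)$, and let $(a)$ be the
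ideal they generate. Let $\nu\in H^2(Y)$ satisfy
\begin{equation}\label{eq:annihilate}
\nu a_0=\nu a_1=\nu a_2=0 .
\end{equation}
Let $P_1\to Y$ be the circle bundle with Euler class $a_0$, and let
$P_2\to P_1$ be the circle bundle whose Euler class is the pull-back of
$a_1$. Write $\pi:P_2\to Y$ for the projection and $\pi_*$ for integration
over its fibre.

\begin{lemma}\label{le:mu}
There is a class $x\in H^4(P_2)$ with $\pi_*x=\nu$. For any such $x$ there
is a class $y\in H^6(Y)$ with
$$x\cdot\pi^*a_2=\pi^*y .$$
The image of $y$ in $H^6(Y)/(a)$ does not depend on the choice of $x$ and
$y$.
\end{lemma}

\begin{proof}
Since $Y$ has no odd cohomology, the Gysin sequence of $P_1\to Y$ gives
isomorphisms
$$H^{2j}(P_1)\cong H^{2j}(Y)/a_0H^{2j-2}(Y),\qquad
H^{2j+1}(P_1)\cong\{u\in H^{2j}(Y)\mid ua_0=0\},$$
the second by integration over the fibre. Thus there is a unique class
$x_1\in H^3(P_1)$ with integral $\nu$, and (\ref{eq:annihilate}) implies
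that $x_1a_1=x_1a_2=0$.

Now use the Gysin sequence of $P_2\to P_1$. Because $x_1a_1=0$, the class
$x_1$ is the integral of a class $x\in H^4(P_2)$, which is unique modulo
$\pi^*H^4(Y)$. The integral of $xa_2$ is $x_1a_2=0$. Hence $xa_2=\pi^*y$
for a class $y$, which is unique modulo $(a_0,a_1)$. A different choice of
$x$ changes $y$ by a multiple of $a_2$.
\end{proof}

\begin{definition}
We write $\mu(\nu;a)\in H^6(Y)/(a)$ for the image of $y$.
\end{definition}

The class $\mu(\nu;a)$ is natural for continuous maps, and it changes sign
with $\nu$ and with $a_2$. It also changes sign with $a_0$ and with $a_1$,
because negating an Euler class reverses the orientation of the fibre and
leaves the total space unchanged.

\begin{cor}\label{co:two}
If some map $f:Y\to Y$ acts on $H^{2j}(Y)$ by $(-1)^j$ for all $j$, then
$2\mu(\nu;a)=0$.
\end{cor}

\begin{proof}
We have $-\mu(\nu;a)=f^*\mu(\nu;a)=\mu(-\nu;-a)=\mu(\nu;a)$.
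\end{proof}

This applies to every Hamiltonian $G$-manifold whose fixed points are
isolated and lie on a real locus. Indeed, such a manifold is built from
cells $\C^j$ on which $\sigma$ is complex conjugation \cite{HHP}.

\begin{remark}\label{re:coeff}
If $H^*(Y)$ is free, the same definition works with coefficients in
$\Z/m\Z$. By the uniqueness in Lemma~\ref{le:mu}, the result is the
reduction of the integral class.
\end{remark}

\section{The manifolds $M_\zeta$}\label{se:construction}

We build $M_\zeta$ by blowing up a projective bundle over a projective
space. The construction starts from combinatorial data that do not depend
on $\zeta$.

Fix $m\geq2$. Let $\Delta$ be a triangulation of the space obtained by
attaching a disc to a circle by the standard $m$-fold covering map. Every
simplex of $\Delta$ lies in a triangle, and every edge lies in at least
two triangles. We have $\pi_1(\Delta)\cong H^2(\Delta)\cong\Z/m\Z$. Let
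$\alpha$ be an integral $1$-cochain whose reduction mod $m$ is a cocycle
generating $H^1(\Delta;\Z/m\Z)$. The letters $\tau$ and $\rho$ will denote
non-empty simplices of $\Delta$.

Choose disjoint finite sets $I_u$, one for each vertex $u$, and put
$$I=\bigcup_u I_u,\qquad I_\tau=\bigcup_{u\in\tau}I_u,\qquad
N=|I|,\qquad N_\tau=|I_\tau| .$$
We require that $|I_u|\geq4$, that $N$ be odd, and that the numbers
$N_\tau$ be distinct. For instance, one may take the sizes
$5,8,16,32,\dots$. Fix an ordering of $I$.

Now let $\zeta^m=1$. For $i\in I_u$ and $j\in I_v$, set
$\zeta_{ij}=\zeta^{\alpha(u,v)}$ if $\{u,v\}$ is an edge, and
$\zeta_{ij}=1$ otherwise. Then
\begin{equation}\label{eq:cocycle}
\zeta_{ij}\zeta_{jk}=\zeta_{ik}\qquad\text{whenever } i,j,k\in I_\tau .
\end{equation}

Let $\PP^{N-1}$ have homogeneous coordinates $x_i$, $i\in I$. For $j<k$
and $l\notin\{j,k\}$, let $d_{jk,l}$ be a positive integer; these
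exponents will be chosen in Section~\ref{se:graph}. Consider the vector
bundle
$$\bigoplus_{i}\cO(2)\ \oplus\ \bigoplus_{j<k,\ l}\cO(4-d_{jk,l})$$
with fibre coordinates $s_i$ and $e_{jk,l}$. Let $E$ be the subset defined
by the equations
\begin{equation}\label{eq:E}
x_k^2\,s_j-\zeta_{jk}\,x_j^2\,s_k
+\sum_{l\neq j,k}x_l^{d_{jk,l}}\,e_{jk,l}=0\qquad (j<k).
\end{equation}

\begin{lemma}\label{le:chart}
$E$ is a subbundle of odd rank $r=N+\binom N2(N-3)$. Over the chart
$x_i=1$ it is trivialized by the coordinates $s_i$ and $e_{jk,l}$ with
$l\neq i$.
\end{lemma}

\begin{proof}
Set $x_i=1$. For each $j\neq i$, the equation indexed by $\{i,j\}$
expresses $s_j$ in terms of the listed coordinates. Each remaining
equation, indexed by a pair $\{j,k\}$ not containing $i$, then determines
$e_{jk,i}$. The rank is odd because $N$ is odd.
\end{proof}

Let $Z=\PP(E)$ be the bundle of lines in $E$, and let $\cN$ be the dual of
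its tautological line bundle. The torus $(\C^\times)^I$, with characters
$\chi_i$, acts on $Z$ if we give
$$x_i,\quad s_i,\quad e_{jk,l}\qquad\text{the weights}\qquad
\chi_i,\quad 2\chi_i,\quad 2\chi_j+2\chi_k-d_{jk,l}\chi_l .$$
The scalars act trivially. We let $G$ be the maximal compact subgroup of
$(\C^\times)^I/\C^\times$.

For each simplex $\tau$, let $\PP_\tau\cong\PP^{N_\tau-1}$ be the subspace
on which $x_j=0$ for all $j\notin I_\tau$. Choose $i(\tau)\in I_\tau$. By
(\ref{eq:cocycle}), the formulas
\begin{equation}\label{eq:section}
s_j=\zeta_{j\,i(\tau)}\,x_j^2\ \ (j\in I_\tau),\qquad
s_j=0\ \ (j\notin I_\tau),\qquad e_{jk,l}=0
\end{equation}
define a nowhere vanishing section of $E$ over $\PP_\tau$. A different
choice of $i(\tau)$ multiplies the section by a constant. Its image in $Z$
is an invariant subvariety $W_\tau\cong\PP_\tau$.

Over the chart $x_i=1$, Lemma~\ref{le:chart} identifies $Z$ with
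$\C^{N-1}\times\PP^{r-1}$. The subvariety $W_\tau$ meets this chart only
if $i\in I_\tau$. In that case it is the coordinate subspace
\begin{equation}\label{eq:coordinate}
x_j=0\ \ (j\notin I_\tau),\qquad e_{jk,l}=0\ \ (l\neq i)
\end{equation}
of the affine space on which $x_i=s_i=1$. In particular the $W_\tau$
intersect cleanly, and $W_\tau\cap W_{\tau'}=W_{\tau\cap\tau'}$, where
$W_\varnothing$ is empty.

\begin{definition}
Let $M_\zeta$ be obtained from $Z$ by blowing up the $W_\tau$ for the
vertices $\tau$, then the strict transforms of the $W_\tau$ for the edges,
and finally those for the triangles.
\end{definition}

This is a wonderful model in the sense of De Concini and Procesi. We use
the following standard facts \cite{DP}, \cite[Theorems 1.2 and 1.3]{li}.
The variety $M_\zeta$ is smooth and projective. It is the closure of
$Z\setminus\bigcup W_\tau$ in the product of the individual blow-ups of
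$Z$ along the $W_\tau$. The exceptional divisors $D_\tau$ are smooth and
cross normally, and a collection of them has non-empty intersection if and
only if the corresponding simplices form a chain. The centre of the
blow-up indexed by $\tau$ is the wonderful model $\widehat W_\tau$ of
$W_\tau$ along the $W_\rho$ with $\rho\subsetneq\tau$.

Clearly $M_\zeta$ is rational, and hence simply connected. It is defined
over $\Q(\zeta)$. The torus $G$ acts on it, and the action is Hamiltonian
for every invariant K\"ahler form.

We now record where $\zeta$ enters. Let $K$ be the barycentric subdivision
of $\Delta$, whose simplices are the chains in $\Delta$, ordered by
inclusion. The section (\ref{eq:section}) gives a trivialization $u_\tau$
of $\cN$ over $W_\tau$, and hence over $D_\tau$. For $\tau\subset\tau'$ we
have
\begin{equation}\label{eq:gamma}
u_{\tau'}=\gamma_{\tau\tau'}\,u_\tau\quad\text{on } D_\tau\cap D_{\tau'},
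\qquad \gamma_{\tau\tau'}=\zeta_{i(\tau)i(\tau')}^{-1}.
\end{equation}
The constants $\gamma$ form a $U(1)$-valued $1$-cocycle on $K$. Write
$\gamma=\exp(2\pi\sqrt{-1}\,b)$ for a real cochain $b$. Then $c=\delta b$
is an integral cocycle, and we put
$$t(\zeta)=[c]\in H^2(K)\cong\Z/m\Z .$$

\begin{lemma}\label{le:t}
The map $t$ is an isomorphism from the group of $m$th roots of unity to
$H^2(K)$.
\end{lemma}

\begin{proof}
Send $\tau$ to the vertex $u$ with $i(\tau)\in I_u$. This defines a
simplicial map $K\to\Delta$ homotopic to the identity, and $\gamma$ is the
pull-back of $\zeta^{-\alpha}$. So $\zeta\mapsto[\gamma]$ is an
isomorphism onto $H^1(K;U(1))$. The Bockstein map from this group to
$H^2(K)$ is an isomorphism, because $K$ has no reduced real cohomology.
\end{proof}

\section{The GKM condition}\label{se:graph}

In this section we choose the exponents $d_{jk,l}$ so that the action of
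$G$ is GKM. The choice does not depend on $\zeta$.

Fix $i\in I$ and put $y_j=\chi_j-\chi_i$. Thus $y_i=0$, and the other
$y_j$ are a basis for the weight lattice of $G$. Over the chart $x_i=1$,
the coordinates $x_j$, $s_i$ and $e_{jk,l}$ have weights $y_j$, $0$ and
$$w_{jk,l}=2y_j+2y_k-d_{jk,l}\,y_l .$$
Let $\cP_i$ be the indexed family consisting of all the points $y_j$,
including $y_i$, and all the points $w_{jk,l}$ with $l\neq i$.

\begin{lemma}\label{le:generic}
The exponents can be chosen so that, for every $i$ and any two distinct
unordered pairs $\{P,Q\}$ and $\{P',Q'\}$ of members of $\cP_i$, the
vectors $P-Q$ and $P'-Q'$ are linearly independent.
\end{lemma}

\begin{proof}
Dependence is an algebraic condition on the exponents, and the positive
integer points are Zariski dense. So it is enough to show that no one of
these finitely many conditions holds identically. This is clear if all
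four points are of the form $y_j$.

Otherwise we may assume that $P=w_{jk,l}$. If $P$ also belongs to the
second pair, say $P'=P$, we replace that pair by $\{Q,Q'\}$; this does not
change the span of the two vectors. The variable $d_{jk,l}$ now occurs
only in $P$. The vector $P'-Q'$ is generically non-zero. If dependence
held identically, then both $y_l$ and $2y_j+2y_k-Q$ would be multiples of
it, and so
\begin{equation}\label{eq:parallel}
2y_j+2y_k-Q\in\R\,y_l
\end{equation}
would hold identically.

If $Q$ is one of the points $y_{j'}$, this is impossible: one of $j,k$ is
different from both $i$ and $l$, and the corresponding coefficient is $1$
or $2$. If $Q=w_{j'k',l'}$, then varying $d_{j'k',l'}$ shows that $l'=l$.
Since $l$ is none of $j,k,j',k'$, condition (\ref{eq:parallel}) then gives
$y_j+y_k=y_{j'}+y_{k'}$. Hence $\{j,k\}=\{j',k'\}$, so $P$ and $Q$ are the
same member of $\cP_i$, which is a contradiction.
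\end{proof}

We fix such exponents from now on.

\begin{prop}\label{pr:GKM}
The action of $G$ on $M_\zeta$ is GKM.
\end{prop}

\begin{proof}
Over the chart $x_i=1$, the variety $Z=\C^{N-1}\times\PP^{r-1}$ is toric
for a larger torus $T$ containing $G$. The weight lattice of $T$ has a
basis $\epsilon_P$ indexed by the members $P\neq y_i$ of $\cP_i$, where
$\epsilon_P$ restricts to $P$ on $G$. Put $\epsilon_{y_i}=0$. By
(\ref{eq:coordinate}), the part of $M_\zeta$ over this chart is also a
smooth toric variety for $T$.

We claim that every weight at a $T$-fixed point of this toric variety has
the form $\epsilon_P-\epsilon_Q$. This is clear for the fixed points with
$s_i=0$, near which nothing has been blown up. Over the affine space $U$
on which $s_i=1$, the variety $M_\zeta$ embeds equivariantly in the
product of $U$ with the projective spaces whose homogeneous coordinates
are the functions in (\ref{eq:coordinate}), one for each $\tau$ with
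$i\in I_\tau$. Every weight at a fixed point of this product has the
required form, and the claim follows.

The $T$-weights at a fixed point are linearly independent, so they
correspond to distinct unordered pairs $\{P,Q\}$. By
Lemma~\ref{le:generic}, their restrictions to $G$ are pairwise linearly
independent, and in particular non-zero. Finally, each component of
$M_\zeta^G$ lies over a coordinate point of $\PP^{N-1}$. It is projective
and invariant under the corresponding torus $T$, so it contains a
$T$-fixed point. It therefore consists of that point alone.
\end{proof}

\section{The cohomology ring}\label{se:ring}

We next describe $H^*(M_\zeta)$ in low degrees, and show that it has very
few automorphisms. Let $h$ be the pull-back of the hyperplane class of
$\PP^{N-1}$, and let $\nu=c_1(\cN)$. We write $D_\tau$ also for the class
of the divisor $D_\tau$. We refer to $h$, $\nu$ and the $D_\tau$ as
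\emph{the generators}.

\begin{prop}\label{pr:ring}
The ring $H^*(M_\zeta)$ is torsion-free and is generated by these classes.
In degrees at most $6$, it is the quotient of the polynomial ring on the
generators by the relations
\begin{equation}\label{eq:relations}
\nu D_\tau=0,\qquad D_\tau D_{\tau'}=0\quad
\text{if neither of $\tau,\tau'$ contains the other.}
\end{equation}
\end{prop}

\begin{proof}
We use the usual formula for the integral cohomology of a blow-up
\cite[Theorem 7.31]{voisin}. It implies that if the cohomology of the
ambient variety surjects onto that of the centre, then the new ring is
generated by the old one and the exceptional divisor. By induction on
$\tau$, the ring $H^*(\widehat W_\tau)$ is torsion-free and is generated
by the restrictions of $h$ and of the $D_\rho$ with $\rho\subsetneq\tau$.
Since $H^*(Z)$ is generated by $h$ and $\nu$, the first assertion follows.

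The relations (\ref{eq:relations}) hold because $\cN$ is trivial on
$D_\tau$, and because the divisors in question are disjoint. To see that
there are no others in degrees at most $6$, we count ranks. Let $p(Y)$ be
the Poincar\'e polynomial of $Y$, in a variable $q$ of degree two. All the
centres have codimension at least $4$, both in $Z$ and in the larger
$W_\tau$. Also $N_\tau$, $N$ and $r$ are at least $4$. Hence, modulo
$q^4$,
$$p(\widehat W_\tau)\equiv\frac1{1-q}
+\frac q{1-q}\sum_{\rho\subsetneq\tau}p(\widehat W_\rho),\qquad
p(M_\zeta)\equiv\frac1{(1-q)^2}+\frac q{1-q}\sum_\tau p(\widehat W_\tau).$$
Solving this recursion gives
$$p(M_\zeta)\equiv\frac1{1-q}\left(\frac1{1-q}
+\sum_{F}\Big(\frac q{1-q}\Big)^{|F|}\right),$$
where $F$ runs over the non-empty chains in $\Delta$. This is the Hilbert
series of the ring defined by (\ref{eq:relations}). A surjection between
free abelian groups of the same finite rank is an isomorphism.
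\end{proof}

Call two generators \emph{adjacent} if their product is non-zero. Thus
every generator is adjacent to itself and to $h$, the class $\nu$ is
adjacent to no $D_\tau$, and $D_\tau$ is adjacent to $D_{\tau'}$ when one
of the two simplices contains the other. The \emph{support} of a class in
$H^2$ is the set of generators that occur in it.

\begin{lemma}\label{le:support}
Take coefficients in an integral domain, and let $x,y\in H^2(M_\zeta)$.
Then $xy=0$ if and only if no element of the support of $x$ is adjacent to
an element of the support of $y$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Suppose that two such elements are
adjacent, and set all the other generators equal to zero. In degrees at
most $6$ this gives a homomorphism to a polynomial ring in one or two
variables. The images of $x$ and $y$ are non-zero, so their product is
non-zero.
\end{proof}

\begin{prop}\label{pr:rigid}
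Take coefficients in $\Z$ or $\R$. Every isomorphism of graded rings
$\varphi:H^*(M_{\zeta'})\to H^*(M_\zeta)$ sends each generator to a unit
multiple of the generator with the same name.
\end{prop}

\begin{proof}
We first show that a class $x\in H^2$ with $x^N=0$ is a multiple of $h$.
The fibre of $Z$ over a point with no vanishing coordinate misses all the
$W_\tau$. It gives a copy of $\PP^{r-1}$ in $M_\zeta$ on which $\nu$ is
the hyperplane class and the other generators vanish. Since $r-1\geq N$,
the class $\nu$ does not occur in $x$.

Next, choose a point of $W_\tau$ that lies in no smaller $W_\rho$.
Consider the normal directions to $W_\tau$ at this point that are tangent
to the fibre of $Z\to\PP^{N-1}$. They form a copy of $\PP^{r-2}$ in
$D_\tau$. It misses the other exceptional divisors, because every
$W_{\tau'}$ is a section over $\PP_{\tau'}$. On this $\PP^{r-2}$, the
class $-D_\tau$ is the hyperplane class and the other generators vanish.
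Since $r-2\geq N$, the class $D_\tau$ does not occur in $x$ either. As
$h^N=0$, it follows that $\varphi(h)$ is a unit multiple of $h$.

For a subset $S$ of $H^2$, let $S^\perp$ be its annihilator in $H^2$. By
Lemma~\ref{le:support}, this is spanned by generators. If $g$ is a
generator, then $g^{\perp\perp}$ is spanned by those generators $g'$ such
that everything adjacent to $g'$ is adjacent to $g$. We claim that for
$g\neq h$ this forces $g'=g$. It is clear for $g=\nu$. For $g=D_\tau$, the
only case to exclude is $g'=D_{\tau'}$ with $\tau'\neq\tau$ comparable to
$\tau$. We need a simplex that is comparable to $\tau'$ but not to $\tau$.
If $\tau'\supset\tau$, take another face of $\tau'$ of the same dimension
as $\tau$. If $\tau'\subset\tau$, take another simplex containing $\tau'$
of the same dimension as $\tau$; one exists because every edge lies in at
least two triangles. This proves the claim.

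On the other hand, $h^{\perp\perp}$ is all of $H^2$. So the submodules of
rank one of the form $x^{\perp\perp}$ are exactly those spanned by $\nu$
and by the $D_\tau$, and $\varphi$ permutes them.

Finally, the least $j$ with $h^jD_\tau=0$ is $N_\tau$. Indeed $D_\tau$
maps onto $\PP^{N_\tau-1}$, so $h^{N_\tau}D_\tau=0$, while
$h^{N_\tau-1}D_\tau$ is the class of a non-zero effective cycle. The least
$j$ with $h^j\nu=0$ is $N$. These numbers are distinct, so the permutation
is the identity.
\end{proof}

Let $\beta:H^2(M_\zeta)\to\Z$ be the coefficient of $\nu$.

\begin{lemma}\label{le:odd}
If $x\in H^2(M_\zeta)$ reduces mod $2$ to $w_2(M_\zeta)$, then $\beta(x)$
is odd.
\end{lemma}

\begin{proof}
The fibre $\PP^{r-1}$ used above has trivial normal bundle. Hence
$\beta(c_1(M_\zeta))=r$, which is odd.
\end{proof}

\section{Computing the obstruction}\label{se:compute}

We now show that $\mu$ recovers the class $t(\zeta)$, and deduce
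Theorems~\ref{th:none} and~\ref{th:family}. Write $M=M_\zeta$.

Choose a sign $\eps_\tau=\pm1$ for each simplex, and define
$a^\eps=(a_0,a_1,a_2)$ by
$$a_i=\sum_{\dim\tau=i}\eps_\tau D_\tau .$$
Then $\nu a_i=0$, so $\mu(\nu;a^\eps)$ is defined. We write $a^+$ when all
the signs are positive. A triangle of $K$ is a chain
$F=(\tau_0\subset\tau_1\subset\tau_2)$ with $\dim\tau_i=i$. Put
$\eps_F=\eps_{\tau_0}\eps_{\tau_1}\eps_{\tau_2}$. Let $D_F$ denote the
intersection $D_{\tau_0}\cap D_{\tau_1}\cap D_{\tau_2}$, and also its
class $D_{\tau_0}D_{\tau_1}D_{\tau_2}$. Let $F^*$ be the $2$-cochain on
$K$ dual to $F$.

By Proposition~\ref{pr:ring}, the non-zero cubic monomials in the
generators are a basis of $H^6(M)$. Define
$$\lambda_\eps:H^6(M)\to H^2(K)$$
by sending $D_F$ to $\eps_F[F^*]$ and all the other monomials to zero.

\begin{lemma}\label{le:lambda}
The map $\lambda_\eps$ vanishes on $(a^\eps)$ and on $\nu H^4(M)$.
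\end{lemma}

\begin{proof}
The second assertion is clear. The product of $a_i$ with a quadratic
monomial contains some $D_F$ only if that monomial is $D_\tau D_{\tau'}$,
where $(\tau,\tau')$ is an edge of $K$ and neither simplex has dimension
$i$. In that case $\lambda_\eps$ sends the product to
$\eps_\tau\eps_{\tau'}\sum[F^*]$, the sum being over the triangles of $K$
that contain this edge. The cochain $\sum F^*$ is $(-1)^i$ times the
coboundary of the cochain dual to the edge.
\end{proof}

\begin{prop}\label{pr:value}
There is a sign $\kappa$, independent of $\zeta$ and $\eps$, such that
$$\lambda_\eps\big(\mu(\nu;a^\eps)\big)=\kappa\,t(\zeta).$$
\end{prop}

\begin{proof}
In this proof, the symbol $\pm$ denotes a sign that depends only on
orientation conventions. Let $A_i$ be the union of the $D_\tau$ with
$\dim\tau=i$. It is a smooth divisor, and we put $A=A_0\cup A_1$. For
$i=0,1$, choose a Hermitian line bundle $L_i$ with a smooth section
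$\psi_i$ that vanishes transversally along $A_i$, nowhere else, and gives
$D_\tau$ the co-orientation $\eps_\tau$. Then $c_1(L_i)=a_i$. The bundle
$\pi:P_2\to M$ is the fibre product of the unit circle bundles of $L_0$
and $L_1$. Over $M\setminus A$ it has the section
$$\theta=\big(\psi_0/|\psi_0|,\ \psi_1/|\psi_1|\big).$$

\emph{Step 1: the class $x$.} For the vertices $\tau_0$ of $\Delta$,
choose real functions $f_{\tau_0}$ on $M$ with disjoint supports, such
that $f_{\tau_0}=1$ on $D_{\tau_0}$. Define a section $u$ of $\cN$ over
$A$ by
$$u=u_{\tau_0}\ \text{ on }D_{\tau_0},\qquad
u=u_{\tau_1}\exp\Big(-2\pi\sqrt{-1}\sum_{\tau_0\subset\tau_1}
b_{\tau_0\tau_1}f_{\tau_0}\Big)\ \text{ on }D_{\tau_1},$$
where $\tau_1$ runs over the edges. By (\ref{eq:gamma}) the two formulas
agree on the overlaps, and $u$ is nowhere zero. It therefore defines a
relative Chern class
$$\bar\nu\in H^2(M,A)=H^2_c(M\setminus A)$$
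that lifts $\nu$. Let $x\in H^4(P_2)$ be the image of $\bar\nu$ under the
push-forward along $\theta$, followed by extension by zero. Since $\theta$
is a section, $\pi_*x=\nu$.

\emph{Step 2: the restriction of $\bar\nu$.} Fix a triangle $\tau$ of
$\Delta$, and put $B=A\cap D_\tau$. Over $D_\tau$, the bundle $\cN$ is
trivialized by $u_\tau$. Hence the restriction of $\bar\nu$ to
$(D_\tau,B)$ is $\pm\delta[u/u_\tau]$, where $[u/u_\tau]\in H^1(B)$ is the
class of the circle-valued function $u/u_\tau$.

This function has the form $\exp(-2\pi\sqrt{-1}\,g)$, with
$$g=b_{\tau_0\tau}\ \text{ on }D_{\tau_0}\cap D_\tau,\qquad
g=b_{\tau_1\tau}+\sum_{\tau_0\subset\tau_1}b_{\tau_0\tau_1}f_{\tau_0}
\ \text{ on }D_{\tau_1}\cap D_\tau .$$
Along $D_F$, where $F=(\tau_0,\tau_1,\tau)$, these two expressions differ
by
$$b_{\tau_0\tau_1}+b_{\tau_1\tau}-b_{\tau_0\tau}=c(F).$$
Thus $[u/u_\tau]=\pm\sum_Fc(F)\,g_F$. Here $F$ runs over the triangles of
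$K$ whose largest member is $\tau$, and $g_F\in H^1(B)$ is the
Mayer--Vietoris coboundary of the characteristic function of $D_F$.

The class $g_F$ is dual to the small circle bundle around $D_F$ in
$D_{\tau_1}\cap D_\tau$. Therefore $\delta g_F\in H^2_c(D_\tau\setminus B)$
is Poincar\'e dual, up to the sign $\pm$, to the tube around this circle
bundle. That tube is the torus bundle
$$R_F=\{|\psi_0|=|\psi_1|=\text{a small constant}\}$$
around $D_F$ in $D_\tau$. We orient it using the complex orientations of
$D_F$ and of its two normal lines.

\emph{Step 3: the restriction of $x$.} The image of $\theta$ is transverse
to $\pi^{-1}(D_\tau)$. So by Step 2, the restriction of $x$ to
$\pi^{-1}(D_\tau)$ is Poincar\'e dual to $\pm\sum_Fc(F)\,\theta(R_F)$. The
derivative of $(\psi_0,\psi_1)$ identifies the normal bundle of $D_F$ in
$D_\tau$ with $L_0\oplus L_1$. As the radii shrink to zero, $\theta(R_F)$
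is therefore deformed diffeomorphically onto $\pi^{-1}(D_F)$, and the
orientations differ by $\pm\eps_{\tau_0}\eps_{\tau_1}$. Pushing forward
from $\pi^{-1}(D_\tau)$ to $P_2$, we obtain
$$x\cdot\pi^*D_\tau=\pm\sum_F\eps_{\tau_0}\eps_{\tau_1}\,c(F)\,\pi^*D_F .$$
Now multiply by $\eps_\tau$ and sum over the triangles $\tau$ of $\Delta$.
This gives
$$\mu(\nu;a^\eps)=\pm\sum_{F}\eps_F\,c(F)\,D_F ,$$
where $F$ runs over all the triangles of $K$. The map $\lambda_\eps$ sends
the right-hand side to $\pm[c]$.
\end{proof}

\begin{cor}\label{co:equiv}
Let $f:M_\zeta\to M_{\zeta'}$ be a homotopy equivalence. Then
$f^*\nu=\eta\nu$ and $\beta\circ f^*=\eta\beta$ for a sign $\eta$, and
$\zeta'=\zeta^{\eta}$.
\end{cor}

\begin{proof}
By Proposition~\ref{pr:rigid}, $f^*$ multiplies each generator by a sign,
say $f^*\nu=\eta\nu$ and $f^*D_\tau=\eps_\tau D_\tau$. It follows that
$\beta\circ f^*=\eta\beta$, that $f^*a^+=a^\eps$, and that
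$\lambda_\eps\circ f^*=\lambda_+$. By the naturality of $\mu$,
$$\kappa\,t(\zeta')=\lambda_+\big(\mu(\nu;a^+)\big)
=\lambda_\eps\big(\mu(\eta\nu;a^\eps)\big)=\eta\kappa\,t(\zeta).$$
Now apply Lemma~\ref{le:t}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:none}]
Let $M=M_\zeta$ with $\zeta\neq\pm1$. The action is GKM by
Proposition~\ref{pr:GKM}. Suppose that $(M',\omega')$ is homotopy
equivalent to $M$, and that $\sigma^*\omega'=-\omega'$. Then
$\sigma^*c_1=-c_1$, where $c_1$ is the first Chern class of $\omega'$.
Transport $\sigma$ and $c_1$ to $M$ by the homotopy equivalence. Since
$w_2$ is a homotopy invariant of closed manifolds, Lemma~\ref{le:odd}
shows that $\beta(c_1)\neq0$. Hence the sign attached to $\sigma$ by
Corollary~\ref{co:equiv} is $\eta=-1$. The corollary then gives
$\zeta=\zeta^{-1}$, which is a contradiction.
\end{proof}

The same proof shows that no almost complex structure on $M'$ is carried
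to its negative by a diffeomorphism.

\begin{proof}[Proof of Theorem~\ref{th:family}]
Conjugating all the coordinates gives a diffeomorphism
$M_\zeta\to M_{\zeta^{-1}}$. Together with Corollary~\ref{co:equiv}, this
proves (2). If $\zeta=\pm1$, the diffeomorphism is an anti-holomorphic
involution $\sigma$ satisfying (\ref{eq:compatible}). For any invariant
K\"ahler form $\omega$, the form $\omega-\sigma^*\omega$ is an invariant
K\"ahler form that $\sigma$ reverses. The rest of (3) was proved above.

For (1), carry out the construction of Section~\ref{se:construction} over
the ring $\Z[\xi]/(\xi^m-1)$, with $\xi$ in place of $\zeta$.
Lemma~\ref{le:chart} and the description (\ref{eq:coordinate}) hold over
this ring. We therefore obtain a smooth projective family, with an action
of a split torus, and every $M_\zeta$ is one of its geometric fibres. The
base is connected, because $1$ and $\xi$ are congruent modulo $p$ whenever
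$\xi$ has order a power of $p$; more generally, this joins the component
where $\xi$ has order $d$ to the one where it has order $dp$.

The toric charts in the proof of Proposition~\ref{pr:GKM} exhibit the
fixed points as disjoint sections of the family, with constant weights.
The fixed locus of a subtorus is smooth and projective over the base. So
the condition that two of these sections lie in the same geometric
component of that locus is locally constant on the base. Applying this to
the subtori of codimension one shows that the moment graph does not depend
on $\zeta$.

Intersection numbers of the generators and the Chern classes are also
constant in the family. By Proposition~\ref{pr:ring} and Poincar\'e
duality, $H^*(M_\zeta)$ is the polynomial ring on the generators modulo
the kernel of the intersection pairing. So these numbers determine the
ring and the Chern classes.
\end{proof}

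\section{Applications to fields of definition}\label{se:fields}

The sign in Corollary~\ref{co:two} has an arithmetic explanation. The four
arguments of $\mu$ each carry one Tate twist, while the algebraic classes
in degree six carry only three. The remaining twist detects roots of
unity. We use the comparison theorem between \'etale and singular
cohomology with finite coefficients, and its compatibility with Chern
classes and Gysin sequences \cite{milne}.

\begin{proof}[Proof of Theorem~\ref{th:field}]
The variety $M_\zeta$ is defined over $\Q(\zeta)$, so the condition is
sufficient. Conversely, let $V$ be a smooth projective variety over
$\Bbbk$. Use a homotopy equivalence $V(\C)\simeq M_\zeta$ to identify the
two cohomology rings. This identification respects $\mu$.

The circle acts on $H^*(V(\C);\R)$ by graded ring automorphisms, through
the Hodge decomposition. By Proposition~\ref{pr:rigid}, it preserves the
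real line spanned by each generator, so it acts trivially. Hence all of
$H^2$ has type $(1,1)$. Since $H^1=0$, the first Chern class identifies
$\operatorname{Pic}(V_\C)$ with $H^2(V(\C))$.

Let $g$ be an automorphism of $\C$ fixing $\Bbbk$. It acts on
$\operatorname{Pic}(V_\C)$, preserving intersection numbers and the
canonical class. It therefore induces an automorphism $\varphi$ of the
graded ring $H^*(V(\C))$ that fixes $c_1(V)$. By
Proposition~\ref{pr:rigid} and Lemma~\ref{le:odd},
$$\varphi(\nu)=\nu,\qquad \varphi(D_\tau)=\eps_\tau D_\tau$$
for suitable signs, and $\lambda_\eps\circ\varphi=\lambda_+$.

Let $\roots$ be the sheaf of $m$th roots of unity, and suppose that $g$
raises these roots to the power $k$. The group
$H^6(V_\C;\roots^{\otimes3})$ is spanned by products of first Chern
classes, so $g$ acts on it by $\varphi$. Hence $g$ acts on
$H^6(V_\C;\roots^{\otimes4})$ by $k\varphi$.

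Now repeat the definition of $\mu$ in \'etale cohomology, with
$\mathbb G_m$-torsors in place of circle bundles. Each integration over a
fibre lowers the twist by one. Since $\nu\in H^2(V_\C;\roots)$, the class
$x$ has coefficients in $\roots^{\otimes3}$, and $\mu$ has coefficients in
$\roots^{\otimes4}$. By the comparison theorem and Remark~\ref{re:coeff},
this class is the reduction mod $m$ of the topological one. The
construction is natural for automorphisms of the scheme $V_\C$, so
$$k\,\varphi\big(\mu(\nu;a^+)\big)\equiv\mu(\nu;a^\eps)\pmod m .$$
Apply $\lambda_\eps$, whose target is killed by $m$. By
Proposition~\ref{pr:value}, we get $k\,t(\zeta)=t(\zeta)$, and
Lemma~\ref{le:t} gives $\zeta^k=\zeta$. Thus every automorphism of $\C$
that fixes $\Bbbk$ also fixes $\zeta$, and so $\zeta\in\Bbbk$.
\end{proof}

\section{Applications to formality}\label{se:formal}

We finish by showing that the non-vanishing of $\mu$ is already visible in
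the associative cochain algebra. In this section all coefficients are in
$\F_p$. We write $M=M_\zeta$, $H=H^*(M)$ and $a=a^+$.

Let $P_1\to M$ and $P_2\to P_1$ be as in Section~\ref{se:obstruction}, and
let $P_3\to P_2$ be the circle bundle with Euler class $a_2$. Let $J$ be
the kernel of the map $H^6(M)\to H^6(P_3)$.

\begin{lemma}\label{le:formal}
If $C^*(M)$ is formal, then $J$ is contained in $(a)+\nu H^4$.
\end{lemma}

\begin{proof}
Let $P\to Y$ be an oriented circle bundle. By the Thom isomorphism, the
left $C^*(Y)$-module $C^*(P)$ is quasi-isomorphic to the cone of a degree
two endomorphism of $C^*(Y)$ that sends $1$ to an Euler cocycle. Thus, in
the derived category of $C^*(M)$, we obtain $C^*(P_3)$ from $C^*(M)$ by
forming three successive cones.

If $C^*(M)$ is formal, this category is equivalent to the derived category
of $H$, by an equivalence that takes $C^*(M)$ to $H$ and preserves
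cohomology modules. Morphisms out of an iterated cone of free modules are
represented by chain maps. So the modules $C^*(P_1)$, $C^*(P_2)$ and
$C^*(P_3)$ correspond to differential graded $H$-modules
$$C_1=H\oplus Hy_0,\qquad C_2=C_1\oplus C_1y_1,\qquad
C_3=C_2\oplus C_2y_2,$$
each the cone of an endomorphism of the preceding one. As a graded module,
$C_3$ has a basis $y_S$ indexed by the subsets $S$ of $\{0,1,2\}$, with
$y_S$ in degree $|S|$. The group $J$ consists of the elements of $H^6$
that are boundaries in $C_3$.

We have $dy_0=a_0$. The coefficient of $y_1$ in $dy_{01}$ is $\pm a_0$,
and so is the coefficient of $y_{12}$ in $dy_{012}$. In particular
$dy_{01}\neq0$, so every cocycle of degree two in $C_2$ lies in $H^2$. It
follows that each $dy_i$ lies in $H^2$, and is congruent to $a_i$ modulo
the $a_j$ with $j<i$.

Since $H$ vanishes in odd degrees, an element of degree five in $C_3$ has
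the form
$$v_0y_0+v_1y_1+v_2y_2+v\,y_{012},\qquad v_i\in H^4,\quad v\in H^2 .$$
If its boundary lies in $H^6$, then the coefficient of $y_{12}$ shows that
$va_0=0$. Every generator other than $\nu$ is adjacent to a generator in
the support of $a_0$. By Lemma~\ref{le:support}, $v$ is a multiple of
$\nu$. The boundary therefore lies in $(a)+\nu H^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formal}]
The assertion about integral cohomology is part of
Proposition~\ref{pr:ring}. Let $y$ represent $\mu(\nu;a)$, as in
Lemma~\ref{le:mu}. Its pull-back to $P_2$ is a multiple of $a_2$, so its
pull-back to $P_3$ vanishes. Thus the reduction of $y$ mod $p$ lies in
$J$. If $C^*(M)$ were formal, Lemmas~\ref{le:formal} and~\ref{le:lambda}
would show that $\lambda_+(y)$ vanishes in $H^2(K;\Z)\otimes\F_p$. But
$\lambda_+(y)=\kappa\,t(\zeta)$ by Proposition~\ref{pr:value}. This class
generates $H^2(K;\Z)\cong\Z/m\Z$, because $\zeta$ is primitive. Since $p$
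divides $m$, we have a contradiction.
\end{proof}

The case $m=2$ is worth singling out. The manifolds $M_1$ and $M_{-1}$ are
both defined over $\Q$, and both have real loci. They have the same moment
graph, and by (\ref{eq:halving}) and \cite{HHP} their real loci have the
same mod $2$ cohomology ring. Yet $M_1$ and $M_{-1}$ are not homotopy
equivalent, and $M_{-1}$ is not formal over $\F_2$.

\end{document}
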